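\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\newtheorem*{theorem*}{Theorem}

\newcommand\ex{\mathrm{ex}}
\newcommand\cA{{\mathcal A}}
\newcommand\cM{{\mathcal M}}
\newcommand\cN{{\mathcal N}}
\newcommand\cS{{\mathcal S}}
\newcommand\cT{{\mathcal T}}
\newcommand\eps{\varepsilon}

\title{Generalized Tur\'an numbers of disjoint cliques:\\ counting large cliques for every $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\ex(n,K_s,tK_r)$ be the maximum number of $s$-cliques in an $n$-vertex graph without $t$ vertex-disjoint $r$-cliques. Gerbner determined this number when $n$ is sufficiently large in terms of $r$, $s$ and $t$. We determine it for all $n$ and $t$ when $s\ge \kappa r^4\log r$, where $\kappa$ is an absolute constant. For every $s\ge r$, we determine it when $n\ge c(r)t$. The answer is the best of $r$ constructions, and we describe the extremal graphs. As a consequence, we find the threshold on $n$ in Gerbner's theorem up to a factor depending only on $r$. We also obtain an exact result for $p$-uniform hypergraphs in the same range.
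\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,F)$ is the maximum size of an $n$-vertex graph with no copy of $F$. For $F=K_{k+1}$ it is attained by the balanced complete $k$-partite graph $T(n,k)$ \cite{T}. Write $tF$ for $t$ vertex-disjoint copies of $F$, and $G+G'$ for the join of $G$ and $G'$. By a theorem of Moon \cite{moon}, $K_{t-1}+T(n-t+1,r-1)$ is extremal for $tK_r$ if $n$ is large. Other constructions take over when $n$ is smaller: for $r=3$, Allen, B\"ottcher, Hladk\'y and Piguet \cite{abhp} found four.

We are interested in counting cliques rather than edges. Let $\cN(H,G)$ be the number of copies of $H$ in $G$, and let $\ex(n,H,F)$ be its maximum over the $F$-free graphs $G$ on $n$ vertices; see Alon and Shikhelman \cite{AS} and the survey \cite{survey}. Zykov \cite{zykov} proved that $T(n,k)$ attains $\ex(n,K_j,K_{k+1})$ for every $j$, and that it is the only extremal graph if $2\le j\le k\le n$.

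Consider $\ex(n,K_s,tK_r)$ with $s\ge r\ge2$. It is zero if $t=1$ or $s\ge tr$, and it is $\binom ns$ if $n<tr$. Hence we assume throughout that
\[
t\ge2,\qquad 2\le r\le s<tr\le n.
\]
For $0\le x<r$, let
\[
G_x=K_{t(r-x)-1}+T(n-t(r-x)+1,x),
\]
where $G_0$ means $K_{tr-1}$ with $n-tr+1$ isolated vertices. Gerbner, Methuku and Vizer \cite{gmv} found the order of magnitude of $\ex(n,K_s,tK_r)$. Exact results for large $n$ were obtained for $t=2$ in \cite{LW2,gp} and for $s=r$ in \cite{zcgz}. The following theorem covers all these cases.

\begin{thm}[Gerbner \cite{ger}]\label{old}
Let $x=\lceil\frac{tr-s}{t-1}\rceil-1$. If $n$ is sufficiently large in terms of $r$, $s$ and $t$, then $\ex(n,K_s,tK_r)=\cN(K_s,G_x)$.
\end{thm}

Here $x$ is the largest index for which $G_x$ contains $K_s$. Less is known without the assumption on $n$. Wang \cite{wang} settled the case $r=2$, and Yuan and Yang \cite{yy} determined $\ex(n,K_3,2K_3)$.

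The same question can be asked for $p$-uniform hypergraphs, or $p$-graphs, where $K_r^p$ denotes the complete $p$-graph on $r$ vertices. For $p=r=s$ it is the subject of the Erd\H os Matching Conjecture \cite{emc}, for which Chi, Sun and Wang \cite{csw} recently gave a proof when $t$ is large in terms of $r$. Liu and Wang \cite{LW} determined $\ex(n,K_s^r,tK_r^r)$ for every $n$ if $s>t(r-1)$. For the other values of $s$, they did so when $n/t$ is at least an exponential function of $s$. For general $p$, Gerbner \cite{ger} gave an asymptotic version of Theorem \ref{old}.

Our main result removes the assumption on $n$ from Theorem \ref{old}, apart from a number of values of $s$ that is polynomial in $r$. For those values, it replaces the assumption by a bound linear in $t$.

\begin{thm}\label{graph}
There is an absolute constant $\kappa$ such that if
\begin{equation}\label{hyp}
s\ge \kappa r^4\log r\qquad\text{or}\qquad n\ge s^{\kappa s}t,
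\end{equation}
then
\[
\ex(n,K_s,tK_r)=\max_{0\le x<r}\cN(K_s,G_x).
\]
Moreover, every extremal graph is one of $G_1,\dots,G_{r-1}$, or has a copy of $K_{tr-1}$ that contains all its copies of $K_r$.
\end{thm}

In particular, there is $c(r)=\exp(O(r^4\log^2r))$ such that the conclusion holds for every $s$ when $n\ge c(r)t$.

Now let $2\le p\le r$. A \emph{clique} of a $p$-graph is a set of vertices all of whose $p$-subsets are edges. Thus every set of fewer than $p$ vertices is a clique. We write $\cN(K_j^p,T)$ for the number of $j$-element cliques of $T$, for every $j\ge0$. For $0\le x<r$, let
\[
f_x=\max_T\sum_{j=0}^x\binom{t(r-x)-1}{s-j}\cN(K_j^p,T),
\]
where $T$ ranges over the $p$-graphs on $n-t(r-x)+1$ vertices with no clique of size $\max\{p,x+1\}$.

Given such a $T$, add a set $C$ of $t(r-x)-1$ new vertices, and add as edges the $p$-sets that meet $C$ and have at most $x$ vertices outside $C$. A set of at least $p$ vertices is a clique of the resulting $p$-graph exactly when its part outside $C$ is a clique of $T$ with at most $x$ vertices. Every $r$-clique therefore has at least $r-x$ vertices in $C$, so there is no $tK_r^p$. This shows that $\ex(n,K_s^p,tK_r^p)\ge f_x$.

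\begin{thm}\label{hyper}
If $2\le p\le r$ and \eqref{hyp} holds, then $\ex(n,K_s^p,tK_r^p)=\max_{0\le x<r}f_x$. Moreover, for every extremal $p$-graph there are $0\le x<r$ and a set of $t(r-x)-1$ vertices that contains at least $r-x$ vertices of each $r$-clique.
\end{thm}

For $p=2$, Zykov's theorem gives $f_x=\cN(K_s,G_x)$. For $2<p<r$, the definition of $f_x$ involves a hypergraph Tur\'an problem with a single forbidden clique, as does the asymptotic result in \cite{ger}. For $p=r$ the answer is explicit again:
\[
\ex(n,K_s^r,tK_r^r)=\max_{0\le x<r}\sum_{j=0}^x\binom{t(r-x)-1}{s-j}\binom{n-t(r-x)+1}{j}.
\]
The constructions here are the Frankl families, and for $s\ge\kappa r^4\log r$ this extends the theorem of Liu and Wang to every $n$. We do not settle the range where both inequalities in \eqref{hyp} fail. For $p=r=s$, that range contains the difficult cases of the Erd\H os Matching Conjecture.

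Theorem \ref{graph} also shows how large $n$ has to be in Theorem \ref{old}.

\begin{corollary}\label{thresh}
Suppose that $x=\lceil\frac{tr-s}{t-1}\rceil-1$ is positive. Let $n_0\ge tr$ be the least integer such that $\ex(n,K_s,tK_r)=\cN(K_s,G_x)$ for all $n\ge n_0$. Then
\[
n_0=\Theta_r\left(\binom{t(r-x+1)-1}{s-x+1}\Big/\binom{t(r-x)-1}{s-x}\right),
\]
where the implied constants depend only on $r$.
\end{corollary}

For example, $n_0$ is linear in $t$ if $r$ and $s$ are fixed, but $n_0=\Theta_r(4^t/\sqrt t)$ if $s=t+r-2$. So the formula of Theorem \ref{old} can fail until $n$ is exponential in $t$.

Our proof follows the stability method. From \cite{LW} and \cite{ger} we take the idea of studying the $(r-x)$-sets that extend to an $r$-clique in many ways. Those papers compare a loss of order $n^x$ with errors of lower order in $n$, which requires $n$ to be large. We instead use a shadow inequality to find the approximate structure, and then show that any deviation from it loses more cliques than it gains.

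\section{Proofs}

We begin with two tools. The first follows from Lov\'asz's form of the Kruskal--Katona theorem.

\begin{lemma}[Bollob\'as and Thomason \cite{BT}]\label{shadow}
Let $1\le j\le\ell\le w$, and let $\cT$ consist of $\theta\binom w\ell$ of the $\ell$-subsets of a $w$-set. Then at least $\theta^{j/\ell}\binom wj$ sets of size $j$ are contained in members of $\cT$.
\end{lemma}

The second is a weak form of a theorem of Daykin and H\"aggkvist \cite{DH}. We include the standard switching proof, since we will use the same switching again.

\begin{lemma}\label{match}
If every vertex of an $a$-graph on $ak$ vertices is in fewer than $(k/a)^{a-1}$ non-edges, then the $a$-graph has a perfect matching.
\end{lemma}

\begin{proof}
If $a=1$ or $k\le a$, the $a$-graph is complete. Otherwise, partition the vertices into $a$-sets so that as many parts as possible are edges. Suppose that a part $\{v_1,\dots,v_a\}$ is not an edge. Choose $a-1$ other parts at random, and label the vertices of each by a random permutation of $1,\dots,a$. The set $P_i$ of vertices with label $i$ is uniformly distributed over $a^{a-1}\binom{k-1}{a-1}\ge k^{a-1}$ sets. Hence $P_i\cup\{v_i\}$ is a non-edge with probability less than $a^{1-a}\le1/a$. For some outcome all these $a$ sets are edges, which gives a better partition.
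\end{proof}

Let us fix the notation for the rest of the paper. Put $\eps=r^{-Lr}$, where $L$ is a sufficiently large absolute constant, and let $\kappa$ be sufficiently large in terms of $L$. We write $A\lesssim B$ if $A\le r^{O(r)}B$. All constants in $O(\cdot)$ are absolute and do not depend on $L$ or $\kappa$. For $0\le x<r$, set
\[
a=r-x,\qquad q=s-x,\qquad w=at-1,\qquad \beta=\binom wq,\qquad M=\beta n^x.
\]
We add the subscript $x$ when several values of $x$ are in use. Note that $q\ge a$ and $q\ge s/r$.

Since $\binom w{q+h}\le w^h\beta$ for $h\ge0$, and $w<rt\le n$, we have
\begin{equation}\label{lower}
\sum_{j<x}\binom w{s-j}n^j\le \frac{xrt}{n}M,\qquad\quad \sum_{j\le x}\binom w{s-j}n^j\le rM.
\end{equation}
It follows that
\begin{equation}\label{size}
M_x\lesssim f_x\le rM_x.
\end{equation}
Indeed, $f_0=M_0$. For $x\ge1$, the lower bound comes from splitting the $n-w\ge xn/r$ vertices of $T$ into $x$ classes of size at least $n/(2r)$, and taking as edges the $p$-sets with at most one vertex in each class.

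Comparing consecutive binomial coefficients gives
\begin{equation}\label{down}
\binom w{q-h}\le\left(\frac{2s}t\right)^h\beta\qquad\text{if $t\ge2s$ and $h\ge0$}.
\end{equation}
Finally, if $x\ge1$ and $\beta_x>0$, then
\begin{equation}\label{ratio}
\Lambda_x:=\frac{\beta_{x-1}}{\beta_x}=\frac{w+t}{q+1}\prod_{i=0}^{q-1}\left(1+\frac{t-1}{w-i}\right)\ge\frac ts\left(1+\frac1{2r}\right)^{s-r}.
\end{equation}

Let $G$ be an extremal $tK_r^p$-free $p$-graph on an $n$-set $V$. Let $\cS$ be its family of $s$-cliques and $N=|\cS|$. Then $f_x\le N$, and so $M_x\lesssim N$, for every $x$.

Call $P\subseteq V$ \emph{flexible} if for every set $Y$ of at most $rt$ vertices there is an $r$-clique $R\supseteq P$ with $(R\setminus P)\cap Y=\emptyset$. Every $r$-clique is flexible. Given $x$, call a $q$-set \emph{rich} if it is contained in more than $xrtn^{x-1}$ members of $\cS$, and \emph{poor} otherwise. For $x=0$, the rich sets are just the members of $\cS$.

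\begin{lemma}\label{flex}
Every $a$-subset of a rich set is flexible. There are no pairwise disjoint flexible sets $P_1,\dots,P_t$; in particular, the empty set is not flexible.
\end{lemma}

\begin{proof}
At most $xrtn^{x-1}$ sets of size $x$ meet a given set $Y$ with $|Y|\le rt$. So a rich set $Q$ extends to a member of $\cS$ by an $x$-set $X$ that avoids $Y$. The union of $X$ with any $a$-subset of $Q$ is an $r$-clique. For the second statement, extend $P_1,\dots,P_t$ to $r$-cliques one at a time, always avoiding the other $t-1$ current sets. This would give a $tK_r^p$.
\end{proof}

Suppose that $x$ and a $w$-set $C$ are given. For a $q$-set $Q\subseteq C$ and $U\subseteq V$, let $k_j(Q,U)$ be the number of $j$-sets $X\subseteq V\setminus(C\cup U)$ such that $Q\cup X$ is a clique. The next lemma gives the approximate structure of $G$.

\begin{lemma}\label{approx}
Assume \eqref{hyp}. There are $0\le x<r$, with $x=r-1$ if $s=r$, and a set $C$ of $w_x$ vertices with the following properties.
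\begin{itemize}
\item[(i)] At most $(r+1)\eps N$ members of $\cS$ have more than $x$ vertices outside $C$.
\item[(ii)] If $x\ge1$, then $rt\le\eps n$, and for all but at most $\eps\beta$ of the $q$-sets $Q\subseteq C$ there is a set $U_Q$ with $|U_Q|\le\eps n$ and $k_{x+1}(Q,U_Q)=0$.
\end{itemize}
\end{lemma}

By \eqref{lower}, property (i) implies $N\le2rM_x$, and in particular $\beta_x>0$. We treat the two alternatives in \eqref{hyp} separately.

\begin{proof}[Proof of Lemma \ref{approx} for $n\ge s^{\kappa s}t$]
Let $x\le r-1$ be largest with $q_x\le w_x$. Then $x=r-1$ if $s=r$, and in all cases $q\ge(a-1)t+1$. Also $rt\le st\le\eps n$.

Choose $S_1,S_2,\ldots\in\cS$ for as long as possible so that each has at least $x+1$ vertices outside the earlier ones. For $1\le j\le t$, any $j$ of them cover at least $q-1+j(x+1)\ge jr$ vertices. If we could choose $t$ sets, then Hall's theorem would give pairwise disjoint $r$-subsets of them, which is impossible. Thus their union $B$ has fewer than $st$ vertices, and every member of $\cS$ has at most $x$ vertices outside $B$. The same is then true of every clique of size $s+1$. So (ii) holds for any choice of $C$, with $U_Q=B$.

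The number of $S\in\cS$ for which $S\cap B$ is not a rich $q$-set is at most
\[
\sum_{j<x}(st)^{s-j}n^j+(st)^qxrtn^{x-1}\le2r(st)^{q+1}n^{x-1}\le s^{O(s)}\frac tnN\le\eps N.
\]
Here we used $(t/(2s))^qn^x\le M\lesssim N$. To prove (i), it is now enough to show that the rich sets together cover at most $w$ vertices, since we can then choose $C$ to contain them all.

Suppose that they cover at least $at$ vertices. For $a=1$ this contradicts Lemma \ref{flex}, so let $a\ge2$. Choose rich sets $Q_1,\dots,Q_k$, each with a vertex outside the earlier ones, and stop as soon as their union has at least $at$ vertices. For $i\ge2$ choose integers $d_i$ with
\[
1\le d_i\le|Q_i\setminus(Q_1\cup\dots\cup Q_{i-1})|,\qquad \sum_{i\ge2}d_i=at-q\le t-1.
\]
Put $m_i=\lceil d_i/a\rceil$ for $i\ge2$, and $m_1=t-\sum_{i\ge2}m_i\ge1$. Let $I\subseteq\{1,\dots,k\}$ be nonempty. If $1\in I$, then
\[
\Big|\bigcup_{i\in I}Q_i\Big|\ge at-\sum_{i\notin I}d_i\ge a\sum_{i\in I}m_i.
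\]
If $1\notin I$, then $|I|<t$, and
\[
\Big|\bigcup_{i\in I}Q_i\Big|\ge q+|I|-1\ge(a-1)t+|I|\ge t+(a-1)|I|\ge\sum_{i\in I}(d_i+a-1)\ge a\sum_{i\in I}m_i.
\]
By Hall's theorem, the sets $Q_i$ have pairwise disjoint subsets of sizes $am_i$. These split into $t$ flexible $a$-sets, contrary to Lemma \ref{flex}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx} for $s\ge\kappa r^4\log r$]
Here $s>r$ and $t>s/r\ge\kappa r^3\log r$. Call a vertex \emph{light} if it is in fewer than $\eps N/(2rt)$ members of $\cS$, and \emph{heavy} otherwise. The set $W$ of heavy vertices has size at most $2rst/\eps$. A set of at most $rt$ light vertices meets at most $\eps N/2$ members of $\cS$. Applying this to the union of a maximal family of disjoint $r$-cliques of light vertices, we see that at most $\eps N/2$ members have $r$ or more light vertices.

For $0\le x<r$, let $\cS_x$ consist of the members of $\cS$ with exactly $x$ light vertices.

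\begin{clm}\label{dense}
Let $0\le x<r$, let $Z\subseteq W$ with $|Z|\le w_x$, and let $\cA\subseteq\cS_x$ with $|\cA|\ge\eps^{3r}N$. Suppose that each member of $\cA$ has fewer than $r$ vertices in $W\setminus Z$. Then, for $1\le j\le r$, at least $\left(1-\frac j{10r^2}\right)\binom{w_x}j$ of the $j$-subsets of $Z$ are contained in members of $\cA$.
\end{clm}

\begin{proof}
For some $0\le y<r$, at least $|\cA|/r$ members of $\cA$ have exactly $y$ vertices in $W\setminus Z$. Their intersections with $Z$ form a nonempty family $\cT$ of sets of size $\ell=q-y$, where $s/2\le\ell\le w$. Since $M\lesssim N$,
\[
|\cT|\ge\frac{|\cA|}{r|W|^yn^x}\ge(\eps/s)^{O(r)}\beta t^{-y}.
\]
We claim that $|\cT|\ge(\eps/s)^{O(r)}\binom w\ell$. For $t\ge2s$ this follows from \eqref{down}. For $t<2s$, both $t^y$ and $w^y$ are at most $s^{O(r)}$, and it follows from $|\cT|\ge1$ and $\binom w\ell\le w^y\max\{1,\beta\}$. To check the last inequality, compare consecutive binomial coefficients if $q\le w$, and use $w-\ell<y$ if $q>w$.

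Regard $Z$ as a subset of a $w$-set and apply Lemma \ref{shadow}. The number of $j$-sets contained in members of $\cT$, divided by $\binom wj$, is at least
\[
(\eps/s)^{O(rj/s)}\ge1-O\left(\frac{jr(Lr\log r+\log s)}s\right)\ge1-\frac j{10r^2},
\]
because $s\ge\kappa r^4\log r$.
\end{proof}

Since $(r+1)\eps<1$, some $x<r$ satisfies $|\cS_x|\ge\eps N$. Fix the largest such $x$. Let $\cM$ be a largest family of pairwise disjoint $r$-cliques that have exactly $x$ light vertices each, and put $m=|\cM|\le t-1$. Let $Z$ and $Y$ be the sets of heavy and light vertices covered by $\cM$, so that $|Z|=am$. Let $\cA$ consist of the members of $\cS_x$ that avoid $Y$. Then $|\cA|\ge|\cS_x|-\eps N/2\ge\eps N/2$. By the choice of $\cM$, each member of $\cA$ has fewer than $a$ vertices in $W\setminus Z$. Claim \ref{dense} with $j=1$ gives
\begin{equation}\label{mlarge}
m\ge\left(1-\frac1{10r^2}\right)(t-1).
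\end{equation}

\begin{clm}\label{one}
For every $x'<x$ we have $|\cS_{x'}|<\eps N$.
\end{clm}

\begin{proof}
Extend $\cM$ to a maximal family of pairwise disjoint $r$-cliques, and let $Z'$ be the set of heavy vertices it covers. Every member of $\cS$ has fewer than $r$ vertices in $W\setminus Z'$. By \eqref{mlarge},
\[
|Z'|\le am+r(t-1-m)\le w_x+\frac t{10r}\le w_{x'}-t+\frac t{10r}.
\]
If $|\cS_{x'}|\ge\eps N$, then Claim \ref{dense}, applied to $\cS_{x'}$ and $Z'$ with $j=1$, gives $|Z'|\ge w_{x'}-t/(10r)$. This is a contradiction.
\end{proof}

\begin{clm}\label{few}
There is $D\subseteq W\setminus Z$ with $|D|\le a-1$ such that at most $\eps N$ members of $\cA$ have a heavy vertex outside $Z\cup D$.
\end{clm}

\begin{proof}
For $a=1$ we can take $D=\emptyset$. Let $a\ge2$ and suppose that there is no such $D$. Choose $S_1,\dots,S_a\in\cA$ in turn, together with distinct vertices $v_i\in(S_i\cap W)\setminus Z$, so that the light parts $S_i\setminus W$ are pairwise disjoint. At each step more than $\eps N$ members offer a new vertex $v_i$, and at most $\eps N/2$ members meet an earlier light part. So we obtain at least $(\eps N/2)^a$ sequences $(S_1,\dots,S_a)$.

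Color the vertices of $V\setminus Z$ independently and uniformly with $1,\dots,a$. Let $\cA_i$ consist of the members of $\cA$ whose light vertices all have color $i$ and which contain a vertex of $W\setminus Z$ of color $i$. Each of our sequences belongs to $\cA_1\times\dots\times\cA_a$ with probability at least $a^{-a(x+1)}\ge\eps^r$. Fix a coloring with $\prod_i|\cA_i|\ge\eps^r(\eps N/2)^a$. Then $|\cA_i|\ge\eps^{3r}N$ for every $i$. By Claim \ref{dense}, at most $\frac1{10r}\binom w{a-1}$ of the $(a-1)$-subsets of $Z$ lie in no member of $\cA_i$.

Now choose $a-1$ members of $\cM$ at random, and label the heavy vertices of each by a random permutation of $1,\dots,a$. Let $P_i$ be the set of vertices with label $i$. By \eqref{mlarge} and the lower bound on $t$, we have $m-a\ge(1-\frac1{2r})t$. So $P_i$ is uniformly distributed over
\[
a^{a-1}\binom m{a-1}\ge\left(1-\frac1{2r}\right)^{a-1}\frac{(at)^{a-1}}{(a-1)!}\ge\frac12\binom w{a-1}
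\]
sets, and it lies in no member of $\cA_i$ with probability at most $1/(5r)$. Hence, for some outcome, every $P_i$ lies in some $S_i'\in\cA_i$.

Add to $P_i$ the $x$ light vertices of $S_i'$ and one vertex of $(S_i'\cap W)\setminus Z$ of color $i$. We obtain $a$ cliques of size $r$, with exactly $x$ light vertices each. The labels and the colors show that they are pairwise disjoint. They avoid $Y$, and their vertices in $Z$ come from the $a-1$ chosen members of $\cM$. Replacing those members by the new cliques enlarges $\cM$, a contradiction.
\end{proof}

We can now finish the proof of the lemma. Since $|Z\cup D|\le at-1$, there is a $w$-set $C\supseteq Z\cup D$. By Claim \ref{one} and the choice of $x$, we have $|\cS\setminus\cA|\le r\eps N$. Together with Claim \ref{few}, this proves (i).

For (ii), let $x\ge1$. We have $M_{x-1}\lesssim N\le2rM_x$, that is, $\Lambda_x\lesssim n$. By \eqref{ratio}, $t/n\lesssim se^{-s/(6r)}$, and therefore $rt\le\eps n$.

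Consider the $q$-sets $Q\subseteq C$ such that $k_{x+1}(Q,U)>0$ for every $U$ with $|U|\le rt$, and let $\theta\beta$ be their number. It remains to show that $\theta\le\eps$. Every $(a-1)$-subset of such a $Q$ is flexible, so $\theta=0$ if $a=1$. Let $a\ge2$. We can choose $\lfloor w/(a-1)\rfloor\ge a(t-1)/(a-1)$ pairwise disjoint $(a-1)$-subsets of $C$, and at most $t-1$ of them are flexible. Averaging over all choices shows that the proportion of flexible sets among the $(a-1)$-subsets of $C$ is at most $1-1/a$. Lemma \ref{shadow} gives
\[
\theta\le(1-1/a)^{q/(a-1)}\le e^{-s/(2r^2)}\le\eps.\qedhere
\]
\end{proof}

Theorems \ref{graph} and \ref{hyper} have a common proof, in which $p=2$ is used only at the very end. In our notation, they amount to the following statement.

\begin{theorem*}
Assume \eqref{hyp}. There are $0\le x<r$ and a $w_x$-set $C$ such that $N=f_x$ and every $r$-clique of $G$ has at most $x$ vertices outside $C$. If $x=0$, then $C$ is a clique. If $p=2$ and $x\ge1$, then $G$ is isomorphic to $G_x$.
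\end{theorem*}

\begin{proof}
Take $x$ from Lemma \ref{approx}. For any $w$-set $C$, any $q$-set $Q\subseteq C$ and any $U\subseteq V$, define
\[
\varphi(Q,U)=\frac1\beta\sum_{j=0}^x\binom w{s-j}k_j(Q,U),
\]
so that $\varphi(Q,U)\ge k_x(Q,U)$. We need two estimates. The first is
\begin{equation}\label{link}
\varphi(Q,U)\le f_x/\beta\le N/\beta\qquad\text{if $x<p$ or $k_{x+1}(Q,U)=0$}.
\end{equation}
For $x<p$, take $T$ to be edgeless in the definition of $f_x$. For $x\ge p$, take the $p$-graph $T_Q$ on $V\setminus C$ whose edges are the sets counted by $k_p(Q,U)$. For $j\ge p$, its $j$-cliques are exactly the sets counted by $k_j(Q,U)$, so it has no clique of size $x+1$. In both cases $k_j(Q,U)$ is at most the number of $j$-cliques of the chosen $p$-graph for all $j\le x$, which proves \eqref{link}.

The second estimate follows from \eqref{lower} and Lemma \ref{approx}(ii):
\begin{equation}\label{poor}
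\varphi(Q,U)\le2xrtn^{x-1}\le2r\eps n^x\qquad\text{if $Q$ is poor}.
\end{equation}

Let $C$ be the set given by Lemma \ref{approx}, and let $\lambda\beta$ be the number of its poor $q$-subsets. By (i) and \eqref{lower},
\[
N\le(r+1)\eps N+r\eps M+\sum_{Q}k_x(Q,\emptyset),
\]
where $Q$ ranges over the $q$-subsets of $C$. Every term of the sum is at most $n^x$. By (ii) and \eqref{link}, all but $\eps\beta$ terms are at most $N/\beta+\eps n^x$. The poor sets satisfy \eqref{poor}. Hence $N\le(1-\lambda)N+O(r\eps)(N+M)$, and so
\begin{equation}\label{lambda}
\lambda\lesssim\eps.
\end{equation}

From now on, let $C$ instead be a $w$-set with the fewest poor $q$-subsets, and let $\lambda\beta$ be their number. Then \eqref{lambda} still holds, and we use no other property of the original set. Put $\eta=(2r^2)^{-r}$. Call $v\in C$ \emph{weak} if at least an $\eta$ proportion of the $q$-subsets of $C$ containing $v$ are poor. Let $b$ be the number of weak vertices.

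\begin{clm}\label{weak}
We have $b\lesssim\lambda t/s$ and $b+1\le t/2$. If $k\ge t/2$, then any $ak$ vertices of $C$ that are not weak can be partitioned into flexible $a$-sets.
\end{clm}

\begin{proof}
Take $b'=\min\{b,\lfloor\eta w/q\rfloor+1\}$ weak vertices. Counting the poor $q$-subsets of $C$ that contain one of them by inclusion--exclusion, we get
\[
\lambda\ge b'\frac{\eta q}w-\binom{b'}2\frac{q^2}{w^2}\ge b'\frac{\eta q}{2w}.
\]
If $b'>\eta w/q$, then $\lambda>\eta^2/2$, which contradicts \eqref{lambda} as $L$ is large. Thus $b=b'\le2\lambda w/(\eta q)\lesssim\lambda t/s$. In particular $b\le t/4$. This gives $b+1\le t/2$ if $b\ge1$, and for $b=0$ we use $t\ge2$.

By Lemma \ref{flex} and averaging, a vertex of $C$ that is not weak lies in fewer than $\eta\binom{w-1}{a-1}\le(t/(2a))^{a-1}$ non-flexible $a$-subsets of $C$. The last statement now follows from Lemma \ref{match}.
\end{proof}

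\begin{clm}\label{outside}
Let $v\notin C$, and let $\rho$ be the proportion of rich sets among the $q$-subsets of $C\cup\{v\}$ containing $v$. Then $\rho\le a^2b/w\lesssim\eps$.
\end{clm}

\begin{proof}
Put $C^+=C\cup\{v\}$, so that $|C^+|=at$. For every $u\in C^+$, the set $C^+\setminus\{u\}$ has at most as many rich subsets as $C$. So $u$ is in at least as many rich subsets of $C^+$ as $v$. It follows that at least a $\rho$ proportion of the $a$-subsets of $C^+$ containing $u$ are flexible.

Suppose that $\rho>a^2b/w$. Then we can greedily cover $v$ and the weak vertices by at most $b+1$ disjoint flexible $a$-subsets of $C^+$. Indeed, when we come to an uncovered vertex $u$, at most $ab$ vertices have been used. They meet at most an $ab(a-1)/w<\rho$ proportion of the $a$-subsets containing $u$. By Claim \ref{weak}, the rest of $C^+$ can be partitioned into flexible $a$-sets too. This contradicts Lemma \ref{flex}.
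\end{proof}

Call an $r$-clique \emph{bad} if it has more than $x$ vertices outside $C$. Take a largest family of pairwise disjoint bad cliques. Let $m$ be its size and $U$ its union.

We have $m\le b$. Otherwise, take $b+1$ disjoint bad cliques, and remove from $C$ their vertices and all the weak vertices. At least
\[
at-1-(a-1)(b+1)-b=a(t-b-1)
\]
vertices remain. By Claim \ref{weak}, they contain $t-b-1$ disjoint flexible sets. Together with the bad cliques, these contradict Lemma \ref{flex}. Consequently,
\begin{equation}\label{mu}
\mu:=\frac{ms}t\lesssim\lambda\lesssim\eps.
\end{equation}

\begin{clm}\label{nobad}
There are no bad cliques.
\end{clm}

\begin{proof}
Suppose that $m\ge1$. By \eqref{mu}, we have $\lambda>0$, $t\ge2s$, $rm\le t-1$ and $2r\mu\le1/2$. We divide $\cS$ into three families.

The first family is empty if $a=1$. If $a\ge2$, it consists of the members $S$ with $|S\setminus U|<r$. In this case $s>r$ by Lemma \ref{approx}, so by \eqref{lower} its size is at most
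\[
\sum_{j\le r-1}\binom{rm}{s-j}n^j\le\left(\frac{rm}{t-1}\right)^2\sum_{j\le r-1}\binom{t-1}{s-j}n^j\lesssim\mu^2M_{r-1}\lesssim\eps\lambda N.
\]
Every other $S\in\cS$ has at most $x$ vertices outside $C\cup U$. Indeed, $x+1$ such vertices would lie in an $r$-subset of $S\setminus U$, which would be a bad clique disjoint from $U$.

The second family consists of the remaining members that meet $U\setminus C$. Consider those with $i\ge1$ vertices in $U\setminus C$ and $j\le x$ vertices outside $C\cup U$, and put $h=i+j-x$. Their number is at most
\[
E_{h,j}=\binom w{q-h}(rm)^in^j.
\]
If $h\le0$, then $x\ge1$, and $E_{h,j}\le(rm/n)M\le\eps\mu M$. There are at most $r^2$ such pairs $(h,j)$. If $h\ge1$, then \eqref{down} gives
\[
E_{h,j}\le(2r\mu)^h(rm/n)^{x-j}M\le(2r\mu)^h\eps^{x-j}M.
\]
Summing geometric series, we obtain
\[
\sum_{(h,j)\ne(1,x)}E_{h,j}\lesssim(\mu^2+\eps\mu)M\lesssim\eps\lambda N.
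\]
A member with $(h,j)=(1,x)$ consists of a vertex $v\in U\setminus C$, a $(q-1)$-subset $Q'$ of $C$, and $x$ further vertices. Distinguish whether $Q'\cup\{v\}$ is rich or poor. By Claim \ref{outside} and \eqref{down}, the number of these members is at most
\[
rm\binom w{q-1}\left(\frac{a^2b}wn^x+xrtn^{x-1}\right)\lesssim\mu\eps M\lesssim\eps\lambda N.
\]

The third family consists of all other members. Such a member $S$ avoids $U\setminus C$ and has $j\le x$ vertices outside $C$. Distribute a unit of weight from $S$ equally among the $q$-subsets of $S\cap C$. A $q$-set $Q\subseteq C$ receives a total of at most
\begin{equation}\label{weight}
\sum_{j=0}^xk_j(Q,U)\binom{w-q}{x-j}\Big/\binom{s-j}q=\varphi(Q,U).
\end{equation}
If $Q$ receives weight from some $S$, then $|Q\setminus U|\ge a-1$. This is trivial for $a=1$, and follows from $|S\setminus U|\ge r$ otherwise. Hence $k_{x+1}(Q,U)=0$, since a set counted here would form a bad clique disjoint from $U$ with $a-1$ vertices of $Q\setminus U$. By \eqref{link} and \eqref{poor}, the third family has at most $(1-\lambda)N+2r\eps\lambda M$ members.

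Adding the three bounds gives
\[
N\le(1-\lambda)N+r^{O(r)}\eps\lambda N<N,
\]
because $\lambda>0$ and $L$ is large. This is a contradiction.
\end{proof}

So $U=\emptyset$, and every $r$-clique has at most $x$ vertices outside $C$. The same holds for all larger cliques, and in particular $k_{x+1}(Q,\emptyset)=0$ for every $q$-set $Q\subseteq C$. Distributing weight from all members of $\cS$ as in \eqref{weight}, we get
\[
N\le\sum_Q\varphi(Q,\emptyset)\le f_x\le N.
\]
Thus $N=f_x$, and $\varphi(Q,\emptyset)=f_x/\beta$ for every $Q$. If $x=0$, then all $s$-subsets of $C$ are cliques, so $C$ is a clique.

Finally, let $p=2$ and $x\ge1$. Zykov's theorem bounds each term of $\varphi(Q,\emptyset)$ separately, so $k_x(Q,\emptyset)=\cN(K_x,T(n-w,x))$ for every $Q$. If $x\ge2$, its uniqueness statement gives $T_Q\cong T(n-w,x)$. If $x=1$, we have $k_1(Q,\emptyset)=n-w$ and $k_2(Q,\emptyset)=0$. In both cases, every $Q$ is a clique joined to all of $V\setminus C$, and $V\setminus C$ induces $T(n-w,x)$. So $G$ is a spanning subgraph of a copy of $G_x$, and only edges inside $C$ can be missing. Each such edge lies in an $s$-clique of $G_x$. Since $N=\cN(K_s,G_x)$, none is missing.
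\end{proof}

It remains to compare the constructions with each other.

\begin{proof}[Proof of Corollary \ref{thresh}]
We have to show that $n_0=\Theta_r(\Lambda_x)$. By the choice of $x$, we have $\beta_y>0$ for $y\le x$ and $f_y=0$ for $y>x$. Also, $M_{y-1}/M_y=\Lambda_y/n$ for $1\le y\le x$.

For $1\le y<x$, compare the expressions for $\Lambda_y$ and $\Lambda_x$ in \eqref{ratio}. The factor before the product is at most $r$ times as large for $y$ as for $x$. Each of the first $q_x$ factors of the product is smaller for $y$. Each of the remaining $x-y$ factors is at most $2$, since $w_y-q_y\ge t-1$. Hence $\Lambda_y\le r2^r\Lambda_x$. Moreover, \eqref{ratio} shows that $\Lambda_x=\Omega_r(t)$.

Let $c$ be sufficiently large in terms of $r$. If $n\ge c\Lambda_x$, then $n\ge tr$ and \eqref{hyp} holds. By \eqref{size} and the bound on $\Lambda_y$, we have $f_y<f_x$ for all $y<x$. Theorem \ref{graph} then shows that $G_x$ is extremal. On the other hand, if $tr\le n\le\Lambda_x/c$, then $M_{x-1}\ge cM_x$. So $f_{x-1}>f_x$ by \eqref{size}, and $G_x$ is not extremal. Since $n_0\ge tr$, we conclude that $\Lambda_x/c<n_0\le\lceil c\Lambda_x\rceil$.
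\end{proof}

\end{document}
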